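\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Non-Separable Homothets in High Dimensions]
{Non-Separable Homothets in High Dimensions: Multiplicities and Dimension-Free Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
A finite family of convex bodies is $m$-fold non-separable if every hyperplane that meets its convex hull meets at least $m$ members. For homothets of a centrally symmetric body, the argument of Goodman and Goodman covers such a family by a homothet whose ratio is $1/m$ times the sum of the member ratios. For every convex body $K$ and all large $m$, we determine up to absolute constants the extra factor needed without symmetry. It is $\log N(K)$, where $N(K)$ is the largest number of nonnegative affine functions on $K$ that sum to one and each reach the value $1/2$. For the $d$-simplex the factor has order $\log d$, so the theorem with multiplicities has no dimension-free extension. The upper bound holds for all $m$. It answers the question of Bezdek and L\'angi on a dimension-free factor affirmatively for every class of bodies whose affine images fail to approximate at least one convex body. For simplices and $m=1$, that question remains open.
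\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $K\subset\R^d$ be a convex body, and let $\mathcal F=(\xi_i+\tau_iK)_i$ be a finite indexed family with all $\tau_i>0$. Members may be repeated. We call $\mathcal F$ \emph{$m$-fold non-separable} if every hyperplane meeting $\conv\bigcup\mathcal F$ meets at least $m$ members. For $m=1$ these are the usual non-separable families, or \emph{NS-families}. For a nonempty compact set $Q$, let $R_K(Q)$ be the least $s\ge0$ such that a translate of $sK$ contains $Q$. The \emph{covering factor} of $K$ at multiplicity $m$ is
\begin{equation}\label{eq:factor}
\lambda_m(K)=\sup_{\mathcal F}\frac{R_K(\bigcup\mathcal F)}{\frac1m\sum_i\tau_i},
\end{equation}
where $\mathcal F$ runs over the $m$-fold non-separable families of positive homothets of $K$. Repeating each member of an NS-family $m$ times shows that $1\le\lambda_1(K)\le\lambda_m(K)$.

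The circle covering theorem of Goodman and Goodman \cite{GG} says that $\lambda_1=1$ for a disk, and they conjectured the same for every convex body. Bezdek and L\'angi \cite{BL16} confirmed this for centrally symmetric bodies and disproved it for triangles. They also showed that simplices maximize $\lambda_1$ in each dimension, and asked whether $\lambda_1(K)$ is bounded by an absolute constant \cite[Problem~1]{BL16}. Lian, Xue and Yuan \cite{LXY} recently raised the lower bound for triangles above $1.063$. In the other direction, Akopyan, Balitskiy and Grigorev \cite{ABG} proved
\begin{equation}\label{eq:abg}
\lambda_1(K)\le\frac{\sigma(K)+1}2\le\frac{d+1}2,
\end{equation}
where the asymmetry $\sigma(K)$ is the least $\sigma$ with $c-K\subseteq\sigma(K-c)$ for some $c\in K$. See \cite{BL25} for an overview.

Multiplicity has no effect on the classical theorem: the center-of-mass proof gives $\lambda_m(K)=1$ for all $m$ when $K$ is symmetric (Proposition~\ref{prop:symmetric}). The same normalization by the multiplicity occurs in the dual theorem of \cite[Section~4]{ABG}, where each hyperplane meets the interiors of at most $m$ members.

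We show that without symmetry the factor is governed by one affine invariant. A \emph{partition of unity} on $K$ is a finite list of affine functions $\varphi_r\colon\R^d\to\R$ that are nonnegative on $K$ and sum identically to $1$. The \emph{peak} of $\varphi_r$ is $\max_K\varphi_r$. Put
\begin{equation}\label{eq:peaks}
w_n(K)=\max_{(\varphi_1,\ldots,\varphi_n)}\ \min_r\ \max_K\varphi_r,
\qquad N(K)=\max\{n:w_n(K)\ge\tfrac12\},
\end{equation}
where the first maximum is over partitions of unity with $n$ terms. Such a partition is an affine map of $K$ into the simplex with $n$ vertices, and $w_n(K)$ measures how nearly the image can reach all the vertices. We have $4\le N(K)\le2d+2$. Symmetric bodies attain the first bound and simplices the second.

\begin{theorem}\label{thm:main}
For every convex body $K$ and every $m\ge1$,
\begin{equation}\label{eq:main}
\frac1{40}\log_2\min\{m,N(K)\}\le\lambda_m(K)\le90\log_2N(K).
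\end{equation}
The lower bound is obtained from families whose members all have the same ratio.
\end{theorem}

Thus $\lambda_m(K)$ has order $\log N(K)$ whenever $m\ge N(K)$. In particular, the worst case in each dimension is as follows.

\begin{theorem}\label{thm:simplex}
Let $\Delta_d$ be a $d$-simplex. For $m\ge d\ge2$,
\[
\frac1{40}\log_2d\le\lambda_m(\Delta_d)\le\sup_{K\subset\R^d}\lambda_m(K)\le90\log_2(2d+2).
\]
Moreover, $\lambda_m(\Delta_d)\to\infty$ whenever $m$ and $d$ both tend to infinity, at any rates.
\end{theorem}

We can also say exactly which classes of bodies admit a bound independent of dimension and multiplicity. Call a class $\mathcal K$ of convex bodies, of arbitrary dimensions, \emph{universal} if every convex body of every dimension is a Hausdorff limit of affine images of members of $\mathcal K$. The affine maps may lower the dimension.

\begin{theorem}\label{thm:classes}
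The supremum of $\lambda_m(K)$ over $K\in\mathcal K$ and $m\ge1$ is finite if and only if $\mathcal K$ is not universal. In particular, on every class that is not universal, the Goodman--Goodman conjecture holds up to a factor independent of the dimension.
\end{theorem}

For example, take the part of the Euclidean unit ball in the nonnegative orthant. Its covering factor is bounded by an absolute constant, although the bound \eqref{eq:abg} for this body is at least $\sqrt d/2$.These theorems do not settle the question of Bezdek and L\'angi in full. The simplices form a universal class, and our lower bound is trivial at $m=1$. We have not been able to decide whether $\lambda_1(\Delta_d)$ is bounded.

Section~\ref{sec:model} expresses the smallest container through partitions of unity. Section~\ref{sec:diamond} proves the lower bound by placing members along a diamond graph. These graphs are familiar from lower bounds for online Steiner trees \cite{IW} and for metric embeddings \cite{NR}. Each generation of the graph divides the available members between two parallel paths, and bends the paths towards new sides of the container. The container grows by a constant with each generation, while the total ratio stays bounded.

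Section~\ref{sec:upper} proves the upper bound by raising the sides of the container in stages, in the spirit of the greedy algorithm for set covers \cite{Lovasz}. Section~\ref{sec:classes} treats classes and examples, and Section~\ref{sec:remaining} discusses the case left open.

\section{Partitions of unity and containers}\label{sec:model}

We translate $K$ so that the origin is an interior point; this affects none of the quantities above. The length of an interval $I$ is written $|I|$, and $a_+=\max\{a,0\}$. To a partition of unity $(\varphi_r)$ we attach the linear functions
\[
\ell_r(x)=\varphi_r(0)-\varphi_r(x).
\]
Then $\sum_r\ell_r=0$, and the numbers $\varphi_r(0)$ are nonnegative with sum $1$. Since $\varphi_r\ge0$ on $K$,
\begin{equation}\label{eq:corner}
\ell_r(z)\le\ell_r(\xi)+\tau\varphi_r(0)\qquad(z\in\xi+\tau K).
\end{equation}

The first lemma is a form of the standard reduction of containment to circumscribed simplices; compare \cite{Lutwak} and \cite[Section~2]{BL16}.

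\begin{lemma}[Smallest container]\label{lem:container}
For every nonempty compact set $Q$,
\[
R_K(Q)=\max_{(\varphi_r)}\ \sum_r\max_Q\ell_r,
\]
where the outer maximum is over all partitions of unity on $K$.
\end{lemma}

\begin{proof}
If $Q\subseteq\eta+sK$, then summing \eqref{eq:corner} over $r$ gives $\sum_r\max_Q\ell_r\le s$.

For the converse, let $K^\circ$ be the polar body. The least $s\ge0$ with $Q\subseteq\eta+sK$ is
\[
g(\eta)=\max\{\langle u,z-\eta\rangle:u\in K^\circ,\ z\in Q\}.
\]
Choose $\eta$ minimizing $g$. Let $U$ be the compact set of vectors $u$ that occur in a maximizing pair $(u,z)$. If $0\notin\conv U$, some $y$ satisfies $\langle u,y\rangle>0$ on $U$, and a small move of $\eta$ in direction $y$ decreases $g$. Hence there are maximizing pairs $(u_r,z_r)$ and convex coefficients $\beta_r$ with $\sum_r\beta_ru_r=0$. The functions $\varphi_r(x)=\beta_r(1-\langle u_r,x\rangle)$ form a partition of unity, and $\sum_r\ell_r(z_r)=g(\eta)=R_K(Q)$.
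\end{proof}

Suppose that some affine functions are nonnegative on $K$ and have sum at most $1$ there. Adding the remainder to one of them gives a partition of unity and lowers no peak. Consequently $w_n=w_n(K)$ is nonincreasing in $n$, and
\begin{equation}\label{eq:few}
\text{fewer than $n$ of these functions have peak greater than $w_n$.}
\end{equation}

Part (i) of the next lemma uses the blocking argument of James \cite{James} and Pisier \cite{Pisier} for copies of $\ell_1^n$ in a Banach space. The connection in (ii) between peaks and asymmetry appears in the work of Matsumoto and Kimura \cite{MK}.

\begin{lemma}[Peaks]\label{lem:peaks}
For every convex body $K\subset\R^d$ the following hold.
\begin{enumerate}
\item[(i)] $w_{nn'}\le w_nw_{n'}$ for all $n,n'\ge1$.
\item[(ii)] $w_n\le(\sigma(K)+1)/n$, and $4\le N(K)\le2\sigma(K)+2\le2d+2$.
\item[(iii)] $\sum_{a\ge0}w_{2^a}\le2\log_2N(K)+2$.
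\end{enumerate}
For a simplex, $N(\Delta_d)=2d+2$.
\end{lemma}

\begin{proof}
(i) Divide a partition with $nn'$ terms into $n$ groups of $n'$ terms. The group sums form a partition of unity, so one of them has peak $p\le w_n$. If $p=0$, the functions in this group vanish on $K$. Otherwise divide them by $p$ and apply \eqref{eq:few}. In both cases one of them has peak at most $pw_{n'}$.

(ii) Choose $c$ with $c-K\subseteq\sigma(K-c)$, where $\sigma=\sigma(K)$. For $x\in K$ the point $c-(x-c)/\sigma$ lies in $K$. Nonnegativity of $\varphi_r$ at this point gives $\varphi_r(x)\le(\sigma+1)\varphi_r(c)$. Thus the peaks of a partition sum to at most $\sigma+1$, and $\sigma\le d$ by the classical bound in \eqref{eq:abg}. For the lower bound, take an affine $\psi$ with $\psi(K)=[0,1]$, and use each of $\psi/2$ and $(1-\psi)/2$ twice. For a simplex, use half of each barycentric coordinate twice.

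(iii) Put $L=\lfloor\log_2N(K)\rfloor+1$, so that $w_{2^L}<1/2$. By (i) and monotonicity, $w_{2^a}\le2^{-\lfloor a/L\rfloor}$. These numbers sum to $2L$.
\end{proof}

Now let the members $K_i=\xi_i+\tau_iK$ form an $m$-fold non-separable family, and write
\begin{equation}\label{eq:PT}
P=\conv\bigcup_iK_i,\qquad T=\frac1m\sum_i\tau_i.
\end{equation}
If $f$ is a nonconstant affine function, each point of $f(P)$ lies in at least $m$ of the intervals $f(K_i)$. Integrating over an interval $I\subseteq f(P)$ gives
\begin{equation}\label{eq:blocking}
|I|\le\frac1m\sum_i|I\cap f(K_i)|;
\qquad\text{in particular}\quad |f(P)|\le T\,|f(K)|.
\end{equation}
Both inequalities are trivial for constant $f$.

For comparison, we record that the proof in \cite{GG,BL16} survives multiplicities.

\begin{proposition}\label{prop:symmetric}
If $K=-K$, then $\lambda_m(K)=1$ for every $m$.
\end{proposition}

\begin{proof}
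Put $c=\sum_i\tau_i\xi_i/\sum_i\tau_i$. Let $f$ be linear with $f(K)=[-1,1]$, and write $f(P)=[\alpha,\beta]$. Let $\nu(s)$ count the intervals $f(K_i)$ containing $s$, and put $A(s)=\int_\alpha^s\nu$. Then $A(s)\ge m(s-\alpha)$ on $[\alpha,\beta]$ and $A(\beta)=2mT$. Hence
\[
f(c)-\alpha=\frac1{2mT}\int_\alpha^\beta(s-\alpha)\nu(s)\,ds
\le\frac1{2m^2T}\int_\alpha^\beta A(s)A'(s)\,ds=T.
\]
As $f$ is arbitrary, $P\subseteq c+TK$.
\end{proof}

\section{Diamond families}\label{sec:diamond}

The lower bound rests on the following explicit construction.

\begin{proposition}\label{prop:diamond}
Let $k\ge1$ and $4^k\le\min\{m,N(K)\}$. There is an $m$-fold non-separable family of at most $17m\,4^k$ translates of $4^{-k}K$ whose convex hull $P$ satisfies
\[
R_K(P)\ge k-\tfrac43.
\]
Consequently $\lambda_m(K)\ge(k-\frac43)/17$.
\end{proposition}

\subsection{Placing the graph}

Let $D_0$ be the graph with one edge. Obtain $D_{j+1}$ from $D_j$ by replacing each edge $ab$ with two paths $avb$ and $av'b$ through new vertices. We say that $v$ and $v'$ have \emph{generation} $j$. The graph $D_j$ has $4^j$ edges, and there are $2\cdot4^j$ vertices of generation $j$. The vertex set $V$ of $D_k$ therefore satisfies
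\[
|V|=2+\tfrac23(4^k-1)\le4^k\le N(K).
\]
So we may choose a partition of unity $(\varphi_v)_{v\in V}$ and points $x_v\in K$ with $\varphi_v(x_v)\ge1/2$.

Place both vertices of $D_0$ at the origin. If $v$ has generation $j$ and arises from the edge $ab$, place it at
\begin{equation}\label{eq:placement}
z_v=\tfrac12(z_a+z_b)-4^{-j}x_v.
\end{equation}
Put $Q=\conv\{z_v:v\in V\}$. Distinct vertices may occupy the same point, and edges may degenerate; the arguments below allow this.

\begin{lemma}\label{lem:large}
The polytope $Q$ satisfies $R_K(Q)\ge k-4/3$.
\end{lemma}

\begin{proof}
Let $v$ have generation $j$. Induction on \eqref{eq:placement} gives $z_v=-\sum_{u\in V}c_ux_u$, where
\[
c_u\ge0,\qquad c_v=4^{-j},\qquad \sum_uc_u\le1+4^{-1}+\cdots+4^{-j}<\tfrac43.
\]
Since $\varphi_v$ is nonnegative on $K$,
\[
\ell_v(z_v)=\sum_uc_u\bigl(\varphi_v(x_u)-\varphi_v(0)\bigr)
\ge\tfrac12\,4^{-j}-\tfrac43\,\varphi_v(0).
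\]
For the two vertices of $D_0$ we have $\ell_v(z_v)=0$. Each of the $k$ generations contributes $1$ to the sum of the terms $\frac12 4^{-j}$. Lemma~\ref{lem:container} now gives
$R_K(Q)\ge\sum_v\ell_v(z_v)\ge k-4/3$.
\end{proof}

\subsection{Counting the crossings}

Fix a linear function $f$ with $|f(K)|=1$. Since $0\in K$, we have $|f(x_v)|\le1$ for all $v$. For an edge $e=ab$ of $D_j$, let $f(e)$ be the closed interval with endpoints $f(z_a)$ and $f(z_b)$. Define
\begin{equation}\label{eq:weight}
\delta(e)=\frac1{4^j|f(e)|+4},\qquad
H_j(s)=\sum_{\substack{e\text{ an edge of }D_j\\ s\in f(e)}}\delta(e).
\end{equation}
Thus $H_j(s)$ counts the edges that meet the hyperplane $\{f=s\}$, with greater weight on those along which $f$ changes little.

\begin{lemma}[Crossing weight]\label{lem:crossing}
We have $H_k(s)\ge1/8$ for every $s\in f(Q)$.
\end{lemma}

\begin{proof}
We first show that $H_{j+1}\ge H_j$. Let $e$ be an edge of $D_j$ with $s\in f(e)$. Each of the two paths replacing $e$ contains an edge $e'$ with $s\in f(e')$. By \eqref{eq:placement}, $|f(e')|\le\frac12|f(e)|+4^{-j}$, so
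\[
4^{j+1}|f(e')|+4\le2\bigl(4^j|f(e)|+4\bigr).
\]
Hence $\delta(e')\ge\delta(e)/2$, and the two paths together contribute at least $\delta(e)$.

It remains to find one $j\le k$ with $H_j(s)\ge1/8$. If $s=0$, then $H_0(s)=1/4$. Otherwise we may assume $s>0$, after changing the signs of $f$ and $s$. Choose a vertex $v$ of least generation $j$ with $f(z_v)\ge s$. It arises from an edge $ab$ of $D_j$, which we label so that $f(z_a)\ge f(z_b)$. By minimality and \eqref{eq:placement},
\[
f(z_a)<s\le f(z_v)\le f(z_a)+4^{-j}.
\]
The edge $e=av$ of $D_{j+1}$ therefore has $s\in f(e)$ and $\delta(e)\ge1/(4+4)$.
\end{proof}

\subsection{Choosing the members}

\begin{proof}[Proof of Proposition~\ref{prop:diamond}]
Put $\tau=4^{-k}$ and $q=16m$. On each edge $ab$ of $D_k$ mark the $q$ points
\[
z_a+\frac{2h-1}{2q}(z_b-z_a)\qquad(1\le h\le q).
\]
The family contains one member $z+\tau K$ for each marked point $z$, counted with repetition, and $m$ copies of $z_v+\tau K$ for each $v\in V$. It has $16m\,4^k+m|V|\le17m\,4^k$ members, so $T\le17$. Its convex hull is $P=Q+\tau K$. This contains $Q$, and Lemma~\ref{lem:large} gives the bound on $R_K(P)$.

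Consider a hyperplane $\{f=s\}$ meeting $P$, with $f$ linear and $|f(K)|=1$. The set $z+\tau K$ meets it exactly when $f(z)$ lies in
\[
I=s-\tau f(K).
\]
This interval has length $\tau$ and meets $f(Q)$. If it contains an endpoint of $f(Q)$, it contains some $f(z_v)$, and the hyperplane meets the $m$ members placed at $z_v$.

Otherwise $I\subseteq f(Q)$. For an edge $e=ab$ of $D_k$, let $\theta_e$ be the length of the interval of parameters $t\in[0,1]$ with $f(z_a+t(z_b-z_a))\in I$. Then
\[
\theta_e\ge4^k\delta(e)\,|I\cap f(e)|.
\]
Indeed, if $|f(e)|>0$, then $\theta_e=|I\cap f(e)|/|f(e)|$ and $4^k\delta(e)\le1/|f(e)|$. If $|f(e)|=0$, the right side vanishes.

At least $q\theta_e-1$ marked points of $e$ are mapped into $I$. Sum over the $4^k$ edges and apply Lemma~\ref{lem:crossing}. The number of members met by the hyperplane is at least
\[
q\,4^k\int_IH_k(s')\,ds'-4^k\ge\frac q8-4^k=2m-4^k\ge m.
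\]
Thus the family is $m$-fold non-separable.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $x=\log_2\min\{m,N(K)\}$. If $x\le40$, take $m$ copies of $K$, which give the factor $1$. Otherwise apply Proposition~\ref{prop:diamond} with $k=\lfloor x/2\rfloor$ to obtain
\[
\lambda_m(K)\ge\frac1{17}\Bigl(\frac x2-\frac73\Bigr)\ge\frac x{40}.
\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:upper}

Fix an $m$-fold non-separable family $(K_i)$, with $P$ and $T$ as in \eqref{eq:PT}. By Lemma~\ref{lem:container}, there is a partition of unity $(\varphi_r)$ with
\[
R:=R_K(P)=\sum_r\max_P\ell_r.
\]
We approach the vector $(\max_P\ell_r)_r$ from below in stages. The progress made at each stage is then charged to the members that meet certain hyperplanes.

\subsection{Raising the sides}

For a vector $b=(b_r)$, define the \emph{excess} of a point $z$ over $b$ by
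\[
\epsilon(z;b)=\sum_r(\ell_r(z)-b_r)_+.
\]
Put $p_j=2^{-j}T$. We construct coordinatewise nondecreasing vectors $b^{(0)},b^{(1)},\ldots$ with $b^{(j)}_r\le\max_P\ell_r$ and
\begin{equation}\label{eq:excess}
\epsilon(z;b^{(j)})\le p_j\qquad(z\in P).
\end{equation}

Choose $z_0\in P$ and put $b^{(0)}_r=\ell_r(z_0)$. The excess of $z$ over $b^{(0)}$ equals $f(z)-f(z_0)$, where $f=\sum_{r\in J}\ell_r$ for a suitable index set $J$. The function $\sum_{r\in J}\varphi_r$ takes values in $[0,1]$ on $K$, so $|f(K)|\le1$. Thus \eqref{eq:blocking} gives \eqref{eq:excess} for $j=0$.

Stage $j$ begins with $b=b^{(j)}$. As long as some $z\in P$ has $\epsilon(z;b)>p_j/2$, choose such a point and replace every $b_r$ by $\max\{b_r,\ell_r(z)\}$. Each replacement increases $\sum_rb_r$ by more than $p_j/2$, and this sum never exceeds $R$. The stage therefore ends after $n_j\ge0$ replacements, at a vector $b^{(j+1)}$ satisfying \eqref{eq:excess}.

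Let $g_j=\sum_r(b^{(j+1)}_r-b^{(j)}_r)$ be the gain at stage $j$. We have $\sum_rb^{(0)}_r=0$, and \eqref{eq:excess} shows that $b^{(j)}_r\to\max_P\ell_r$. Hence
\begin{equation}\label{eq:gains}
g_j\ge\tfrac12n_jp_j,\qquad\sum_{j\ge0}g_j=R.
\end{equation}

\subsection{The hyperplanes of one stage}

Fix $j$, and let $z_1,\ldots,z_{n_j}$ be the points chosen at that stage. Assign each index $r$ with $b^{(j+1)}_r>b^{(j)}_r$ to one $k$ for which $\ell_r(z_k)=b^{(j+1)}_r$. Let $J_k$ be the set of indices assigned to $k$. These sets are pairwise disjoint, and some may be empty. Define
\[
f_k(z)=\sum_{r\in J_k}\bigl(\ell_r(z)-b^{(j)}_r\bigr),
\qquad I_k=[\,p_j/4,\ f_k(z_k)\,],
\]
where $I_k$ is empty if $f_k(z_k)<p_j/4$.

Since $f_k(z_0)\le0$, we have $I_k\subseteq f_k(P)$. Moreover, $f_k(z_k)\le p_j$ by \eqref{eq:excess}, and $\sum_kf_k(z_k)=g_j$. Together with \eqref{eq:gains}, this gives
\begin{equation}\label{eq:lengths}
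|I_k|\le\tfrac34p_j,\qquad
\sum_k|I_k|\ge g_j-\tfrac14n_jp_j\ge\tfrac12g_j.
\end{equation}

Put $M_j=2^{\lfloor j/2\rfloor}$. The functions $\psi_k=\sum_{r\in J_k}\varphi_r$ are nonnegative on $K$ and have sum at most $1$ there. Call $k$ \emph{thin} if the peak of $\psi_k$ is at most $w_{M_j}$. By \eqref{eq:few}, at most $M_j-1$ indices are not thin. Since $f_k+\psi_k$ is constant, a thin index satisfies
\begin{equation}\label{eq:thin}
|f_k(K_i)|=\tau_i|\psi_k(K)|\le\tau_iw_{M_j}\qquad\text{for every }i.
\end{equation}

Define the \emph{contribution} of the member $K_i$ to stage $j$ by
\[
B_{ij}=\sum_{k\text{ thin}}|I_k\cap f_k(K_i)|.
\]
Applying \eqref{eq:blocking} to each thin index and using \eqref{eq:lengths}, we obtain
\begin{equation}\label{eq:stage}
\tfrac12g_j\le\tfrac34(M_j-1)p_j+\frac1m\sum_iB_{ij}.
\end{equation}

\subsection{The contribution of one member}

While a member is small compared with $p_j$, it meets the hyperplanes of only a few indices $k$. Once it is large compared with $p_j$, its contributions telescope.

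\begin{lemma}\label{lem:member}
For every member $K_i$,
\[
\sum_{j\ge0}B_{ij}\le\tau_i\Bigl(4+7\sum_{j\ge0}w_{M_j}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $y_r=\ell_r(\xi_i)+\tau_i\varphi_r(0)$, so that $\ell_r\le y_r$ on $K_i$ by \eqref{eq:corner}. The point $\xi_i$ belongs to $P$, and \eqref{eq:excess} gives
\begin{equation}\label{eq:Ej}
E_j:=\sum_r\bigl(y_r-b^{(j)}_r\bigr)_+\le p_j+\tau_i.
\end{equation}

Suppose first that $p_j>\tau_i$. If $f_k(K_i)$ meets $I_k$, then the terms of $E_j$ with $r\in J_k$ sum to at least $p_j/4$. The sets $J_k$ are disjoint and $E_j<2p_j$, so this happens for at most seven indices $k$. By \eqref{eq:thin},
\begin{equation}\label{eq:small}
B_{ij}\le7\tau_iw_{M_j}.
\end{equation}

For the remaining stages we use a different estimate. If $z\in K_i$, then
\[
\ell_r(z)\le\min\{y_r,b^{(j+2)}_r\}+\bigl(\ell_r(z)-b^{(j+2)}_r\bigr)_+.
\]
The last terms sum over $r$ to at most $p_{j+2}=p_j/4$. Hence
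\[
f_k(z)-\frac{p_j}4\le\sum_{r\in J_k}\bigl(\min\{y_r,b^{(j+2)}_r\}-b^{(j)}_r\bigr)_+
=\sum_{r\in J_k}\Bigl[\bigl(y_r-b^{(j)}_r\bigr)_+-\bigl(y_r-b^{(j+2)}_r\bigr)_+\Bigr].
\]
Since $I_k$ begins at $p_j/4$, the right side bounds $|I_k\cap f_k(K_i)|$. Every bracket is nonnegative, so summation over $k$ gives $B_{ij}\le E_j-E_{j+2}$.

Let $j_0$ be the first stage with $p_{j_0}\le\tau_i$. By \eqref{eq:Ej},
\[
\sum_{j\ge j_0}B_{ij}\le E_{j_0}+E_{j_0+1}\le4\tau_i.
\]
Adding \eqref{eq:small} for $j<j_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Our choice of $M_j$ gives
\[
\sum_{j\ge0}(M_j-1)p_j=\frac32\,T\sum_{a\ge0}(2^a-1)4^{-a}=T,
\qquad\sum_{j\ge0}w_{M_j}=2\sum_{a\ge0}w_{2^a}.
\]
Sum \eqref{eq:stage} over $j$, and apply \eqref{eq:gains} and Lemma~\ref{lem:member}. This yields
\[
\frac RT\le\frac{19}2+28\sum_{a\ge0}w_{2^a}.
\]
By Lemma~\ref{lem:peaks}(iii), the right side is at most $56\log_2N(K)+66$. Since $N(K)\ge4$, it is at most $90\log_2N(K)$.
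\end{proof}

Theorem~\ref{thm:simplex} follows from Theorem~\ref{thm:main}, because $N(K)\le2d+2=N(\Delta_d)$.

\section{Classes with bounded covering factor}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
By Theorem~\ref{thm:main}, it suffices to show that $N$ is unbounded on $\mathcal K$ exactly when $\mathcal K$ is universal.

Suppose that $N$ is unbounded, and let $S$ be a polytope with vertices $v_1,\ldots,v_n$. For $j\ge1$, choose $K\in\mathcal K$ with $N(K)\ge n^j$. Lemma~\ref{lem:peaks}(i) gives $w_n(K)^j\ge1/2$, so $K$ has a partition of unity with $n$ peaks of at least $2^{-1/j}$. The affine map $x\mapsto\sum_r\varphi_r(x)v_r$ sends $K$ into $S$. Its image contains a point within distance $(1-2^{-1/j})\operatorname{diam}S$ of each vertex. These images converge to $S$ as $j\to\infty$. Polytopes are dense among convex bodies, so $\mathcal K$ is universal.

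Conversely, suppose that $\mathcal K$ is universal. Let $\beta_1,\ldots,\beta_n$ be the barycentric coordinates of a simplex with $n$ vertices. Choose $K\in\mathcal K$ and an affine map $A$ such that $A(K)$ is so close to this simplex that
\[
\min_K(\beta_r\circ A)\ge-\frac1n,\qquad\max_K(\beta_r\circ A)\ge1-\frac1n
\qquad(1\le r\le n).
\]
The functions $\frac12(\beta_r\circ A+\frac1n)$ form a partition of unity on $K$ with peaks at least $1/2$. Thus $N(K)\ge n$.
\end{proof}

The conclusion can be made quantitative. If $w_n(K)\le1-\varepsilon$ with $0<\varepsilon<1$, then $w_{n^j}(K)\le e^{-1}<1/2$ for $j=\lceil1/\varepsilon\rceil$. Hence $N(K)<n^j$ and
\begin{equation}\label{eq:quantitative}
\lambda_m(K)\le90\lceil1/\varepsilon\rceil\log_2n
\end{equation}
in every dimension and for every $m$. In particular, taking $n=3$, a body with large covering factor must have a planar affine image close to a triangle.

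The next example interpolates between a dimension-free factor and the simplex.

\begin{proposition}\label{prop:lp}
Let $d\ge2$, $1<p\le2$ and $p'=p/(p-1)$. For
\[
K=\{x\in\R^d:x\ge0,\ \|x\|_p\le1\}
\]
we have
\[
\sigma(K)+1\ge d^{1/p},\qquad
\min\{d,\lfloor2^{p'}\rfloor\}\le N(K)\le6^{p'}.
\]
Consequently $\lambda_m(K)\le233\,p'$ for all $d$ and $m$, and $\sup_m\lambda_m(K)$ is within absolute constant factors of $\min\{p',\log d\}$.
\end{proposition}

\begin{proof}
For $n\le d$, the functions $n^{-1/p'}x_r$, $1\le r\le n$, are nonnegative on $K$ and have sum at most $1$ there. Hence $w_n(K)\ge n^{-1/p'}$. This gives the lower bound on $N(K)$. Taking $n=d$ in Lemma~\ref{lem:peaks}(ii) gives the bound on $\sigma(K)$.

Now let $\varphi_1,\ldots,\varphi_n$ be a partition of unity with peaks at least $1/2$. We keep the given origin, which lies in $K$, and put $\ell_r=\varphi_r(0)-\varphi_r$. Every $x$ with $\|x\|_p\le1$ is a difference $x'-x''$ of points of $K$, so
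\[
\sum_r|\ell_r(x)|=\sum_r|\varphi_r(x')-\varphi_r(x'')|\le2.
\]
Thus $\|\sum_r\pm\ell_r\|_{p'}\le2$ for every choice of signs. Since $p'\ge2$, real numbers $a_r$ and independent uniform signs satisfy
\[
\sum_r|a_r|^{p'}\le\Bigl(\sum_ra_r^2\Bigr)^{p'/2}\le\mathbb E\Bigl|\sum_r\pm a_r\Bigr|^{p'}.
\]
Applying this in each coordinate gives $\sum_r\|\ell_r\|_{p'}^{p'}\le2^{p'}$. By H\"older's inequality,
\[
\frac n2\le\sum_r\bigl(\varphi_r(0)+\|\ell_r\|_{p'}\bigr)\le1+2n^{1/p}\le3n^{1/p}.
\]
Hence $n\le6^{p'}$. The last assertions follow from Theorem~\ref{thm:main} and $N(K)\le2d+2$.
\end{proof}

\section{Simplices at multiplicity one}\label{sec:remaining}

The diamond families restrict the possible proofs of a bound on $\lambda_1(\Delta_d)$. Take $K=\Delta_d$, and let $P$ be the convex hull in Proposition~\ref{prop:diamond}, with $k=\lfloor\log_4(2d+2)\rfloor$ and $m=4^k$. An averaging argument would bound the total ratio of an NS-family with hull $P$ from below by means of a measure $\nu$ on the hyperplanes meeting $P$. The measure is normalized so that the hyperplanes meeting any homothet $\xi+\tau K\subseteq P$ have measure at most $\tau$. The total mass of $\nu$ is then the resulting lower bound.

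Testing $\nu$ on the diamond family shows that its total mass is at most $T\le17$, whereas $R_K(P)\ge k-4/3$. Thus no such measure can give a covering factor of smaller order than $\log d$. A dimension-free bound for $m=1$ would have to use a property of NS-families that fails for multiple ones.

Is $\lambda_1(\Delta_d)$ bounded? More generally, does $\lambda_m(K)$ have order $1+\log\min\{m,N(K)\}$ for all $m$ and $K$? Theorem~\ref{thm:main} gives this for $m\ge N(K)$ and supplies the lower bound throughout. The upper bound for $m$ much smaller than $N(K)$ remains open.

\begin{thebibliography}{99}

\bibitem{ABG} A.~Akopyan, A.~Balitskiy and M.~Grigorev, \emph{On the circle covering theorem by A.~W.~Goodman and R.~E.~Goodman}, Discrete Comput. Geom. \textbf{59} (2018), 1001--1009.

\bibitem{BL16} K.~Bezdek and Z.~L\'angi, \emph{On non-separable families of positive homothetic convex bodies}, Discrete Comput. Geom. \textbf{56} (2016), 802--813.

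\bibitem{BL25} K.~Bezdek and Z.~L\'angi, \emph{Non-separable arrangements of convex bodies revisited}, arXiv:2512.23651.

\bibitem{GG} A.~W.~Goodman and R.~E.~Goodman, \emph{A circle covering theorem}, Amer. Math. Monthly \textbf{52} (1945), 494--498.

\bibitem{IW} M.~Imase and B.~M.~Waxman, \emph{Dynamic Steiner tree problem}, SIAM J. Discrete Math. \textbf{4} (1991), 369--384.

\bibitem{James} R.~C.~James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. (2) \textbf{80} (1964), 542--550.

\bibitem{LXY} Y.~Lian, F.~Xue and Q.~Yuan, \emph{Non-separable homothetic triangles, Part I: Constructions and lower bounds}, arXiv:2609.06558.

\bibitem{Lovasz} L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. \textbf{13} (1975), 383--390.

\bibitem{Lutwak} E.~Lutwak, \emph{Containment and circumscribing simplices}, Discrete Comput. Geom. \textbf{19} (1998), 229--235.

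\bibitem{MK} K.~Matsumoto and G.~Kimura, \emph{Information storing yields a point-asymmetry of state space in general probabilistic theories}, arXiv:1802.01162.

\bibitem{NR} I.~Newman and Y.~Rabinovich, \emph{A lower bound on the distortion of embedding planar metrics into Euclidean space}, Discrete Comput. Geom. \textbf{29} (2003), 77--81.

\bibitem{Pisier} G.~Pisier, \emph{Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{277} (1973), 991--994.

\end{thebibliography}
\end{document}
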